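\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RRR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\RP}{\operatorname{RP}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Recurrence plots determine strange attractors]{One recurrence plot determines a strange attractor of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recurrence plot keeps one bit about each pair of states of a trajectory: whether or not their distance exceeds a fixed threshold. Under separation assumptions, these bits are known to determine the dynamics up to topological conjugacy.

We show that on a strange attractor with unstable manifolds of codimension one they determine the trajectory itself. Every sequence in the same Euclidean space with the same recurrence plot is congruent to it. The threshold can be any positive number below the radius of the attractor, and nothing else is assumed about the second sequence. The result applies to the H\'enon and Lorenz attractors, and to all mixing attractors with positive entropy of smooth area-contracting diffeomorphisms of the plane. It follows from a theorem of Beckman--Quarles type for continua which may have measure zero.
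\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The \emph{recurrence plot} of a sequence $\mathbf x=(x_n)_{n\ge0}$ in $\RRR^d$ with threshold $\eps>0$ is the set
$$
 \RP_\eps(\mathbf x)=\{(i,j):\ \abs{x_i-x_j}\le\eps\},
$$
where $\abs{\cdot}$ is the Euclidean norm \cite{EKR}. Recurrence quantification analysis tries to recognize a dynamical system from statistics of this set. \v Spitalsk\'y \cite{Sp} proved that one such statistic, recurrence determinism, characterizes Li-Yorke chaos of interval maps when it is known for all points and all small thresholds. Behind results of this kind lies a basic question, posed in \cite{TRK}: how much does a recurrence plot know about the trajectory?

Thiel, Romano and Kurths \cite{TRK} reconstructed attractors topologically from their plots. Robinson and Thiel \cite{RT} proved that a surjection between closed subsets of $\RRR^d$ which preserves recurrences in both directions is a homeomorphism, provided that both sets satisfy a separation condition. They suggested that such a map might have to be a diffeomorphism. Hirata et al.\ \cite{HHA,HKHA} derived a metric from the plot and showed that, under suitable conditions, it is equivalent to the Euclidean one.

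In this paper we prove that, for a large class of chaotic systems, thresholding loses nothing but the choice of an orthonormal frame. For a compact set $X$ put $\rad X=\min_{p\in X}\max_{q\in X}\abs{p-q}$. This is at least half of the diameter of $X$.

\begin{theorem}\label{T:main}
Let $d\ge2$ and let a compact set $X\subseteq\RRR^d$ be one of the following:
\begin{enumerate}
\item\label{IT:plane} a topologically mixing attractor with positive topological entropy of a $C^2$ diffeomorphism $f$ of $\RRR^2$ with $\abs{\det Df}<1$;
\item\label{IT:map} the closure of the $(d-1)$-dimensional unstable manifold of a hyperbolic fixed point of a $C^1$ diffeomorphism, the fixed point having a transverse homoclinic point;
\item\label{IT:flow} the closure of the $(d-1)$-dimensional unstable manifold of a hyperbolic periodic orbit of a $C^1$ vector field, the orbit having a transverse homoclinic orbit.
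\end{enumerate}
Let $\mathbf x$ be a bounded trajectory (in \eqref{IT:flow}, of a time-$\tau$ map) with $\omega$-limit set $X$, and let $0<\eps<\rad X$. If $\mathbf y$ is any sequence in $\RRR^d$ with $\RP_\eps(\mathbf y)=\RP_\eps(\mathbf x)$, then there is an isometry $A$ of $\RRR^d$ such that
$$
 y_n=A(x_n)\qquad\text{for every sufficiently large }n.
$$
If $x_0\in X$, this holds for every $n$.
\end{theorem}

The H\'enon attractors of Benedicks and Carleson \cite{BC} are of type \eqref{IT:map}, and by \cite{BY,BV} the theorem applies to Lebesgue almost every trajectory in their basins. The Lorenz attractor is singular hyperbolic \cite{Tu}, hence a homoclinic class \cite{AP}, and so it is of type \eqref{IT:flow}.

Thus a single plot determines the attractor up to congruence and the map on it up to isometric conjugacy. In particular it determines the fractal dimensions, the Lyapunov exponents (computed from the derivative, which the map on $X$ determines), and the asymptotic correlation sums and recurrence determinism at \emph{all} thresholds. It also determines $d$, as the least dimension in which the plot can be realized.

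The dynamics enters only through the shape of $X$. We say that a sphere \emph{cuts} a set if the set has points strictly inside and strictly outside it. A \emph{box} is a Cantor family of disjoint $C^1$ pieces of hypersurfaces, called its \emph{leaves}; see Section~\ref{SS:boxes}. A non-degenerate continuum $X\subseteq\RRR^d$ is \emph{laminated} if every sphere which cuts $X$ cuts a leaf of some box contained in $X$.

\begin{theorem}\label{T:lam}
Let $d\ge2$, let $X\subseteq\RRR^d$ be a laminated continuum, and let $0<\eps<\rad X$. Let $\mathbf x,\mathbf y$ be sequences in $\RRR^d$ such that $X\subseteq\overline{\{x_n:\ n\ge0\}}$ and $\RP_\eps(\mathbf y)=\RP_\eps(\mathbf x)$. Then there is an isometry $A$ such that $y_n=A(x_n)$ whenever the sphere with center $x_n$ and radius $\eps$ cuts $X$.
\end{theorem}

The proof also works for plots defined by a strict inequality, as in \cite{RT}. So for laminated continua the suggestion of Robinson and Thiel is true in the strongest form. Our last result shows that it is false in general, and that Theorem~\ref{T:lam} is sharp in several respects.

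\begin{theorem}\label{T:example}
Let $\eps>0$.
\begin{enumerate}
\item\label{IT:ex1} There is a homeomorphism of $\RRR$ which preserves all recurrence plots with threshold $\eps$ and is not an isometry on any non-degenerate interval.
\item\label{IT:ex2} If $X$ is a laminated continuum with $\rad X<\eps$ and $\mathbf x$ is a dense sequence in $X$, then some sequence in $\RRR^d$ not congruent to $\mathbf x$ has the same plot.
\item\label{IT:ex3} For every compact $X\subseteq\RRR^d$ there is $N$ with the following property. For every continuous $\theta:X\to[0,1]$ there is a topological embedding $\varphi:X\to\RRR^N$ which preserves the plots with threshold $\eps$ of all sequences in $X$, and such that $\theta$ is a Lipschitz function of $\varphi$.
\end{enumerate}
\end{theorem}

By \eqref{IT:ex1}, the rigidity is absent in the setting of interval maps. Applying the same homeomorphism to each coordinate preserves plots in the maximum norm, so the choice of norm matters. By \eqref{IT:ex3}, a H\'enon attractor placed in a plane of a high-dimensional space has arbitrarily irregular copies with the same plots. Hence the assumption on codimension cannot simply be dropped. We make no claim about finite plots.

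Theorem~\ref{T:lam} is a relative of the theorem of Beckman and Quarles \cite{BQ}, by which every self-map of $\RRR^d$, $d\ge2$, preserving one distance is an isometry. It is also related to uniqueness theorems for ordinal embeddings of points which fill an open set \cite{KL,AC}. Those arguments build finite configurations, such as regular simplices or midpoints, which a thin set need not contain. Instead, we show that the correspondence $x_n\mapsto y_n$ extends to a continuous map, that this map is projective on spheres, that it is therefore differentiable, and finally that its derivative is a constant orthogonal matrix. Three ideas are borrowed. The use of affine dependences in Section~\ref{S:plots} is modeled on \cite{Du}. That a homeomorphism preserving several families of hypersurfaces tends to be smooth is known from web geometry \cite{DJ}. Obtaining regularity from maps close to the identity is familiar from the theory of pseudogroups \cite{Na}.

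Sections~\ref{S:prelim} and \ref{S:plots} contain the geometric preparation and the first consequences of the equality of plots. Theorems~\ref{T:main} and \ref{T:lam} are proved in Section~\ref{S:proofs}, and Theorem~\ref{T:example} in Section~\ref{S:example}.

\section{Preliminaries}\label{S:prelim}

Until Section~\ref{S:example} we assume that $d\ge2$. The unit sphere centered at $x$ is denoted by $S(x)$. An \emph{attractor} of $f$ is a set $\bigcap_{n\ge0} f^n(Z)$, where $Z$ is compact and $f(Z)$ lies in the interior of $Z$. We write $\mathcal H^k$ for the $k$-dimensional Hausdorff measure.

\subsection{Boxes}\label{SS:boxes}

A \emph{box} is a set which, in some orthonormal coordinates, has the form
$$
 B=\{(s,g_a(s)):\ s\in D,\ a\in C\}.
$$
Here $D\subseteq\RRR^{d-1}$ is an open cube, $C$ is a Cantor set, the functions $g_a:D\to\RRR$ are $C^1$ with $g_a(s)$ and $Dg_a(s)$ jointly continuous in $(a,s)$, and their graphs are pairwise disjoint. The graphs are the \emph{leaves} of $B$. A box is locally compact and is not contained in a hyperplane. Each of its points has arbitrarily small relative neighborhoods which are boxes. By the implicit function theorem, the image of a box under a $C^1$ diffeomorphism is locally a box.

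The curves in $B$ along which only the coordinate $s_1$ varies, and $a$ is fixed, are called \emph{strands}. We orient them by $s_1$. At a point of $B$ we put $w_k=\partial_{s_k}(s,g_a(s))$ for $k<d$, and $w_d=(0,\dots,0,1)$. These vectors form a basis which depends continuously on the point.

A leaf is \emph{two-sided} if other leaves accumulate on it both from above and from below. Its points and strands are then called two-sided as well. All but countably many leaves are two-sided, so two-sided points are dense in $B$.

We say that $w\ne0$ is \emph{tangent} to a set $E$ at $p$ if there are points $p+r_n(w+o(1))\in E$ with $r_n\searrow0$.

\begin{lemma}\label{L:tangent}
At a two-sided point of a box, every non-zero vector is tangent to the box.
\end{lemma}
\begin{proof}
Let the point be $(s,g_a(s))$ and write $w=\sum_{k<d}\sigma_kw_k+\lambda w_d$. The case $\lambda=0$ is clear. Otherwise take $a_n\to a$ such that $r_n=(g_{a_n}(s)-g_a(s))/\lambda>0$, and use the points $(s+r_n\sigma,g_{a_n}(s+r_n\sigma))$.
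\end{proof}

A point $q\in B$ is a \emph{crossing point} of a sphere $S$ if $S$ cuts every neighborhood of $q$ in its leaf. Clearly $q\in S$.

\begin{lemma}\label{L:crossing}
If a sphere $S$ cuts a leaf of a box, then its crossing points in the box are not contained in a hyperplane.
\end{lemma}
\begin{proof}
The leaves cut by $S$ correspond to a nonempty open subset of $C$, so there are uncountably many of them. Since $\mathcal H^{d-1}(S)<\infty$, only countably many leaves have a nonempty open part contained in $S$. Let $\ell$ be any other leaf cut by $S$, and let $\ell^-,\ell^+$ be its parts strictly inside and outside $S$. Their closures cover $\ell$, so every curve in $\ell$ from $\ell^-$ to $\ell^+$ contains a crossing point. Apply this to the curves lying over parallel segments in $D$. We find that the crossing points in $\ell$ form a closed subset of $\ell$ of positive $\mathcal H^{d-2}$-measure. A hyperplane section of $S$ has finite $\mathcal H^{d-2}$-measure, so it cannot contain uncountably many disjoint sets of this kind.
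\end{proof}

\subsection{Links}\label{SS:links}

Consider two boxes, each with its own coordinates, such that
\begin{equation}\label{EQ:transversal}
 w_1(p)\cdot(q-p)>0\qquad\text{and}\qquad w_1(q)\cdot(p-q)>0
\end{equation}
for all $p$ in the first box and all $q$ in the second. The distance from a point of one box then strictly decreases along each strand of the other. So a strand $Q$ of the second box meets $S(p)$ in at most one point, which we denote by $Q[p]$. The map $x\mapsto Q[x]$ extends, by the implicit function theorem, to a $C^1$ map on a neighborhood in $\RRR^d$ of each such $p$. We define $P[q]$ in the same way for strands $P$ of the first box.

Let $U,V$ be nonempty relatively open subsets of the two boxes. Put
$$
 \Sigma=\{(p,q)\in U\times V:\ \abs{p-q}=1\},\qquad
 N(p)=S(p)\cap V,\qquad N(q)=S(q)\cap U.
$$
We call $(U,V)$ a \emph{link} if all the sets $N(p)$, $p\in U$, and $N(q)$, $q\in V$, are nonempty. The notion is symmetric, and every statement about links will also be used with $U$ and $V$ exchanged. The two projections of any nonempty open subset of $\Sigma$ form a link, which we call a \emph{sublink}. In particular, we may replace $U$ by any nonempty open subset without changing the sets $N(p)$.

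Suppose that $p,q$ lie in boxes, $\abs{p-q}=1$, and $q-p$ is normal neither to the leaf through $p$ nor to the leaf through $q$. After rotating the coordinates $s$ and passing to smaller boxes, we get \eqref{EQ:transversal}. So $(p,q)$ belongs to a link.

A \emph{frame} at $p\in U$ is a tuple $q_0,\dots,q_d\in N(p)$ such that the vectors $e_i=q_i-p$, $1\le i\le d$, form a basis and $e_0=q_0-p$ is their linear combination with strictly positive coefficients. This is an open condition.

\begin{lemma}\label{L:N}
Let $(U,V)$ be a link and $p\in U$.
\begin{enumerate}
\item\label{IT:N1} Two-sided points are dense in $N(p)$. At each such point $q$, every non-zero $w\perp q-p$ is tangent to $N(p)$.
\item\label{IT:N2} A polynomial vanishing on a nonempty open subset of $N(p)$ vanishes on $S(p)$.
\item\label{IT:N3} Every nonempty open subset of $N(p)$ contains a frame of two-sided points.
\item\label{IT:N4} Let $p$ be two-sided and let $(q_i)$ be a frame at $p$. For every $\sigma\in\{+,-\}^{d+1}$ other than $\pm(-,+,\dots,+)$ there are $x\in U$, arbitrarily close to $p$, such that $\abs{x-q_i}-1$ is non-zero and has sign $\sigma_i$ for every $i$.
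\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{IT:N1} All strands close to a point of $N(p)$ meet $S(p)$ near that point, which gives density. By Lemma~\ref{L:tangent} there are points $q+r_n(w+o(1))$ in $V$. Their distance from $p$ is $1+o(r_n)$, so a move of size $o(r_n)$ along their strands brings them to $S(p)$.

\eqref{IT:N2} The polynomial is analytic on the connected manifold $S(p)$. If it were not identically zero there, its lowest non-zero Taylor term at a two-sided point of the open subset would vanish in all tangent directions, by \eqref{IT:N1}. This is absurd.

\eqref{IT:N3} Take a two-sided $q_0$ and a simplex in $e_0^\perp$ with $d$ vertices which has the origin in its interior. By \eqref{IT:N1} we can choose $q_1,\dots,q_d$ near $q_0$ in directions close to those of the vertices. Then $e_i=\alpha_i(e_0+v_i)$, where $\alpha_i>0$ and the $v_i$ are again the vertices of a simplex in $e_0^\perp$ around the origin. So $(q_i)$ is a frame. Perturb it to make all its points two-sided.

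\eqref{IT:N4} If $x=p+r(w+o(1))$, then $\abs{x-q_i}^2-1=-2r(w\cdot e_i+o(1))$. The numbers $w\cdot e_1,\dots,w\cdot e_d$ can be chosen freely. Unless they all have the same sign, their sizes can be adjusted to give $w\cdot e_0$ either sign. Now use Lemma~\ref{L:tangent}.
\end{proof}

\section{Two sequences with the same recurrence plot}\label{S:plots}

From now until the end of Section~\ref{SS:local} we fix $X$, $\mathbf x$, $\mathbf y$ as in Theorem~\ref{T:lam}, rescaled so that $\eps=1$. All boxes and links lie in $X$.

Let $\Gamma$ be the closure of $\{(x_n,y_n):\ n\ge0\}$ in $\RRR^d\times\RRR^d$, and put $\Gamma(x)=\{u:\ (x,u)\in\Gamma\}$. If the $x_n$ range over a set of diameter at most $1$, then so do the corresponding $y_n$. Hence $\Gamma$ is locally bounded and upper semicontinuous, and $\Gamma(x)\ne\emptyset$ for $x\in X$. For $u\in\Gamma(p)$ and $v\in\Gamma(q)$ we have
\begin{equation}\label{EQ:weak}
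 \abs{p-q}<1\ \Rightarrow\ \abs{u-v}\le1,\qquad
 \abs{p-q}>1\ \Rightarrow\ \abs{u-v}\ge1.
\end{equation}
We call $x$ \emph{single} if $\Gamma(x)$ has exactly one element, and we denote that element by $\varphi(x)$. In a link,
\begin{equation}\label{EQ:exact}
 (p,q)\in\Sigma,\quad q\text{ single},\quad u\in\Gamma(p)
 \qquad\Longrightarrow\qquad \abs{u-\varphi(q)}=1.
\end{equation}
To see this, approach $q$ along its strand from each side and use \eqref{EQ:weak}.

We shall use twice the following observation. Let $z_i$ be finitely many points on a sphere and let $c\neq0$ be an \emph{affine dependence} of them, that is, $\sum c_i=0$ and $\sum c_iz_i=0$. Then $\sum c_i\abs{z_i}^2=0$, and so
\begin{equation}\label{EQ:radon}
 \sum_i c_i\bigl(\abs{y-z_i}^2-1\bigr)=0\qquad\text{for every }y\in\RRR^d.
\end{equation}
If all $c_i$ are non-zero and one of them has the sign opposite to all the others, then one point is a strict convex combination of the rest. On a sphere this forces all $z_i$ to coincide. A sign vector $\sigma$ is \emph{compatible} with $c$ if $\sigma_ic_i\ge0$ for every $i$.

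\begin{lemma}\label{L:collapse}
Let $(U,V)$ be a link and let $O\subseteq\RRR^d$ be an open set which meets $V$. Then the points $y_n$ with $x_n\in O$ do not lie on one sphere.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:N} there are a two-sided $p\in U$ and a frame $(q_i)$ at $p$ contained in $O$. Say that $x$ \emph{realizes} a sign vector on a tuple of points if the signs record which of them lie strictly outside ($+$) and strictly inside ($-$) the sphere $S(x)$.

Take $q''\in O$ on the strand of $q_0$, strictly outside $S(p)$. By Lemma~\ref{L:N}\eqref{IT:N4}, finitely many points of $U$ near $p$ realize on $(q_1,\dots,q_d,q_0,q'')$ all vectors $(\sigma,-,+)$ with $\sigma\ne(+,\dots,+)$. Take $q'\in O$ on the same strand, strictly outside $S(p)$, and so close to $q_0$ that these points realize the same vectors on
$$
 (q_1,\dots,q_d,q',q'').
$$
Points still closer to $p$ realize on this tuple all vectors $(\sigma,+,+)$. Thus, up to a change of all signs, every sign vector except $\pm\tau$ is realized, where $\tau=(+,\dots,+,-,+)$. Only finitely many strict inequalities are involved. So we may replace the tuple by terms of $\mathbf x$ lying in $O$, and the realizing points by terms of $\mathbf x$.

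Let $z_1,\dots,z_{d+2}$ be the terms of $\mathbf y$ corresponding to the tuple, and suppose that they lie on a sphere. They have an affine dependence $c$. If $x_m$ realized a vector compatible with $c$, then for $y=y_m$ all summands in \eqref{EQ:radon} would be non-negative, and those with $c_i>0$ would be positive. This is impossible, and the same holds for $-c$. Hence only $\pm\tau$ can be compatible with $c$. A zero entry of $c$ would give two compatible vectors differing in just one place. So $c$ has the signs $\pm\tau$, and all $z_i$ coincide. This contradicts the fact that a non-constant sign vector is realized.
\end{proof}

A two-sided point $p\in U$ is \emph{regular} if it is single and, for every frame $(q_i)$ at $p$ and all $v_i\in\Gamma(q_i)$, the points $v_0,\dots,v_d$ lie on $S(\varphi(p))$ and are affinely independent. We say that a property holds at \emph{nearly every} point of $U$ if it fails at only countably many points of $U$ on each two-sided strand.

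\begin{lemma}\label{L:regular}
Nearly every point of $U$ is regular. Moreover, if a property holds at nearly every point of $V$, then nearly every point of $U$ has a frame of two-sided points with this property.
\end{lemma}
\begin{proof}
Fix a two-sided strand $P$. For each ball from a countable base of $\RRR^d$, consider the set of $p\in P$ such that $\Gamma(p)$ meets the ball. All but countably many points of this set are limits of it from both sides. Hence, for all but countably many $p\in P\cap U$, every $u\in\Gamma(p)$ is a limit of elements of $\Gamma(p')$ as $p'\to p$ along a sequence from either side. Fix such $p$ and $u$, a frame $(q_i)$, and $v_i\in\Gamma(q_i)$. By \eqref{EQ:weak}, $v_i\in S(u)$.

Suppose that the $v_i$ have an affine dependence $c$. If $c$ has the signs $\pm(-,+,\dots,+)$, then the $v_i$ coincide, and we replace $c$ by $(1,-1,0,\dots,0)$. In all cases there is now a vector $\sigma\ne\pm(-,+,\dots,+)$ compatible with $c$. By Lemma~\ref{L:N}\eqref{IT:N4}, the open set $O$ of points realizing $\sigma$ on $(q_i)$ meets $U$. If $x_n\in O$, then by \eqref{EQ:weak} all numbers $c_i(\abs{y_n-v_i}^2-1)$ are non-negative, so by \eqref{EQ:radon} they vanish. Thus all these $y_n$ lie on $S(v_i)$ for any $i$ with $c_i\ne0$. This contradicts Lemma~\ref{L:collapse}. So the $v_i$ are affinely independent. They lie on only one sphere, hence $u$ is unique and $p$ is regular.

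For the second assertion, take $p_0\in P\cap U$ and a frame at $p_0$ lying on two-sided strands $Q_i$. For $p\in P$ near $p_0$ the points $Q_i[p]$ form a frame, and the maps $p\mapsto Q_i[p]$ are injective. So only countably many of these $p$ are exceptional. Countably many such neighborhoods cover $P\cap U$.
\end{proof}

\section{Proofs of Theorems~\ref{T:main} and \ref{T:lam}}\label{S:proofs}

In Sections~\ref{SS:continuity}--\ref{SS:local} we show that $\Gamma$ is the graph of an isometry near every point of a link. In Section~\ref{SS:attractors} we prove that the sets from Theorem~\ref{T:main} are laminated. The pieces are put together in Section~\ref{SS:end}.

\subsection{Continuity}\label{SS:continuity}

\begin{proposition}\label{P:cont}
Every link has a sublink $(U,V)$ all of whose points are single, and such that $\varphi$ is continuous on $U\cup V$, has locally bounded variation along strands, and is not constant on any arc of a strand.
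\end{proposition}
\begin{proof}
It suffices to find a nonempty open subset of $U$ with these properties; then we repeat the argument on the other side. By Lemma~\ref{L:regular} we can choose a regular $p\in U$ with a frame of regular points $q_i$, each of which has a frame of regular points $p_{ij}\in U$. Let $Q_i$ and $P_{ij}$ be the strands through $q_i$ and $p_{ij}$.

By \eqref{EQ:exact}, upper semicontinuity, and the affine independence of the points $\varphi(q_i)$, the following holds.
\begin{itemize}
\item[$(*)$] If $x\in U$ is close to $p$ and, for every $i$, the set $N(x)$ contains a single point close to $q_i$, then $x$ is single.
\end{itemize}
The analogous statement holds at each $q_i$. So a point $q\in V$ close to $q_i$ is single whenever all $P_{ij}[q]$ are. Each $P_{ij}$ has only countably many non-single points in $U$. Therefore the non-single points near $q_i$ lie on countably many unit spheres centered on $\bigcup_jP_{ij}$.

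Let $x\in U$ be close to $p$ and not on any $P_{ij}$. By Lemma~\ref{L:N}\eqref{IT:N2}, each of these spheres meets the locally compact set $N(x)$ in a nowhere dense subset. By Baire's theorem, $N(x)$ contains single points close to every $q_i$, so $x$ is single by $(*)$. The finite union $\bigcup P_{ij}$ is closed and nowhere dense in the box. We have thus found a nonempty open set of single points, as close to $p$ as we wish. On this set $\varphi$ is continuous, by upper semicontinuity.

Let $x,x'$ be points of this set on a common strand, with $x$ preceding $x'$, and put $\Delta=\varphi(x')-\varphi(x)$. Take $x''$ between them and $v_i\in\Gamma(Q_i[x''])$. By \eqref{EQ:weak} we have $\abs{\varphi(x')-v_i}\le1\le\abs{\varphi(x)-v_i}$, that is,
$$
 n_i\cdot\Delta\ge0,\qquad\text{where } n_i=v_i-\tfrac12\bigl(\varphi(x)+\varphi(x')\bigr).
$$
The vectors $n_i$ are as close as we wish to the vectors $\varphi(q_i)-\varphi(p)$, which span $\RRR^d$. Hence $\sum_in_i\cdot\Delta\ge\max_i\abs{n_i\cdot\Delta}\ge2\kappa\abs\Delta$ with a constant $\kappa>0$. For $\zeta=\sum_i(\varphi(q_i)-\varphi(p))$ and $x,x'$ sufficiently close to $p$, this gives $\zeta\cdot\Delta\ge\kappa\abs{\Delta}$. So $\zeta\cdot\varphi$ is monotone along strands, and it controls the variation of $\varphi$.

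Finally, suppose that $\varphi(x)=\varphi(x')=u$. The open set $O=\{z:\ \abs{z-x'}<1<\abs{z-x}\}$ meets $V$, and $y_n\in S(u)$ whenever $x_n\in O$. This contradicts Lemma~\ref{L:collapse}.
\end{proof}

For $(p,q)\in\Sigma$ in such a link we write
$$
 e=q-p,\qquad \bar e=\varphi(q)-\varphi(p).
$$
Both are unit vectors, by \eqref{EQ:exact}.

\subsection{The map $\varphi$ is projective on spheres}\label{SS:projective}

The next lemma lets us differentiate a function of bounded variation using increments of variable size.

\begin{lemma}\label{L:average}
Let $J$ be an open interval, let $\psi:J\to\RRR^d$ be continuous and of locally bounded variation, and let $\gamma:J\to\RRR$ be continuous. Let $h_n$ be nowhere vanishing $C^1$ functions and let $\theta_n$ be continuous functions such that, uniformly on compact sets,
$$
 h_n\to0,\qquad h_n'\to0,\qquad \theta_n(s)=s+h_n(s)\bigl(\gamma(s)+o(1)\bigr).
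$$
Then the measures $h_n^{-1}(\psi\circ\theta_n-\psi)\,ds$ have bounded total variation on each compact set and converge weakly to $\gamma\,d\psi$.
\end{lemma}
\begin{proof}
Let $\chi$ be continuous with compact support in $J$. By Fubini's theorem, the integral of $\chi$ against the $n$-th measure equals $\int k_n\,d\psi$, where
$$
 k_n(t)=\int\frac{\chi(s)}{h_n(s)}\bigl(1_{\{s<t\}}-1_{\{\theta_n(s)<t\}}\bigr)\,ds.
$$
The integrand vanishes unless $\abs{s-t}=O(\abs{h_n(s)})$. For such $s$ we have $h_n(s)/h_n(t)\to1$ uniformly, because $h_n'\to0$. Substitute $s=t-h_n(t)r$. Apart from a set of $r$ of length $o(1)$, the difference of indicators is non-zero exactly for $r$ between $0$ and $\gamma(t)$, and there it has the sign of $h_n\gamma(t)$. Hence $k_n\to\chi\gamma$ uniformly. The same computation with absolute values bounds the total variation.
\end{proof}

\begin{proposition}\label{P:proj}
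Every link has a sublink $(U,V)$ as in Proposition~\ref{P:cont} with a continuous family of invertible matrices $M_x$, $x\in U\cup V$, such that
\begin{equation}\label{EQ:proj}
 \bar e=\frac{M_pe}{\abs{M_pe}}=\frac{M_qe}{\abs{M_qe}}\qquad\text{for every }(p,q)\in\Sigma.
\end{equation}
\end{proposition}
\begin{proof}
By symmetry it suffices to construct $M$ on $U$. Start with a link from Proposition~\ref{P:cont} and shrink $U$ to a neighborhood of a regular point. Then, for every $p\in U$, the vectors $\bar e$ with $q\in N(p)$ span $\RRR^d$.

Let $P:J\to U$ be an arc of a strand, parametrized by $s=s_1$, and fix $k\in\{1,\dots,d\}$. There are curves
$$
 P_n(s)=P(s)+h_n(s)\bigl(w_k(s)+o(1)\bigr)
$$
in the box, with $h_n$ as in Lemma~\ref{L:average}. For $k<d$, shift the coordinate $s_k$ by $h_n=1/n$. For $k=d$, pass to a nearby leaf, so that $h_n=g_{a_n}-g_a$.

Let $Q$ be a strand of the other box. We work on an interval on which $q(s)=Q[P(s)]$ is defined and lies in $V$. There $\psi=\varphi\circ q$ is continuous and of locally bounded variation. For $x$ near $P$, define $\theta(x)$ by $Q[x]=q(\theta(x))$. The function $\theta$ is $C^1$, it is constant on the spheres $S(q(s))$, and $\theta(P(s))=s$. So its gradient at $P(s)$ is $e/(e\cdot w_1)$, and
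$$
 \theta_n:=\theta\circ P_n=s+h_n\bigl(\gamma_k+o(1)\bigr),\qquad
 \gamma_k=\frac{e\cdot w_k}{e\cdot w_1}.
$$
Put $\Delta_n=\varphi\circ P_n-\varphi\circ P$ and $\delta_n=\psi\circ\theta_n-\psi$. Both $\bar e$ and $\bar e+\delta_n-\Delta_n$ are unit vectors. Therefore
\begin{equation}\label{EQ:increments}
 \bar e_n\cdot\Delta_n=\bar e_n\cdot\delta_n,\qquad\text{where }
 \bar e_n=\bar e+\tfrac12(\delta_n-\Delta_n)\to\bar e
\end{equation}
locally uniformly.

Near any $s$, apply \eqref{EQ:increments} to $d$ strands $Q$ whose vectors $\bar e$ are linearly independent. Together with Lemma~\ref{L:average}, this shows that the measures $h_n^{-1}\Delta_n\,ds$ have locally bounded total variation. Let $\nu_k$ be a weak limit of a subsequence. Passing to the limit in \eqref{EQ:increments} gives $\bar e\cdot\nu_k=\gamma_k\,\bar e\cdot d\psi$ for every $Q$. Since $\gamma_1=1$, we obtain
\begin{equation}\label{EQ:measures}
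 \bar e\cdot\nu_k=\gamma_k\;\bar e\cdot\nu_1\qquad\text{for every strand }Q\text{ and every }k.
\end{equation}
Here $\nu_1=d(\varphi\circ P)$ by Lemma~\ref{L:average}, so the measure $\mu=\abs{\nu_1}$ has full support in $J$. As the vectors $\bar e$ span $\RRR^d$, all $\nu_k$ are absolutely continuous with respect to $\mu$. Let $T(s)$ be the linear map which sends $w_k(s)$ to $(d\nu_k/d\mu)(s)$ for each $k$.

Apply \eqref{EQ:measures} to a countable dense family of strands and use the continuity of $\varphi$. For $\mu$-almost every $s$ we get
$$
 T(s)^{\mathsf T}\bar e=c\,e\quad\text{for every }q\in N(P(s)),
 \qquad\text{where } c=\frac{\bar e\cdot T(s)w_1}{e\cdot w_1}.
$$
Moreover $\abs{T(s)w_1}=1$, so $c\ne0$ on a nonempty open subset of $N(P(s))$. The corresponding vectors $e$ span $\RRR^d$, by Lemma~\ref{L:N}\eqref{IT:N2}. Hence $T(s)$ is invertible. We have proved that, for a dense set of $p\in U$, there is an invertible matrix which maps $e$ to a multiple of $\bar e$ for all $q\in N(p)$.

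Fix one such point $p_0$ and a frame $(Q_i[p_0])$ at it. For $p$ near $p_0$, any $d$ of the vectors $e_i$ belonging to the points $Q_i[p]$ are independent, and so are any $d$ of the vectors $\bar e_i$. Thus there is an invertible $M_p$, unique up to a scalar and continuous in $p$, with $M_pe_i$ parallel to $\bar e_i$ for $0\le i\le d$. For a dense set of $p$ near $p_0$, the vector $M_pe$ is parallel to $\bar e$ for all $q\in N(p)$. By continuity this holds for all $p$ near $p_0$. The sign in $\bar e=\pm M_pe/\abs{M_pe}$ is locally constant on $\Sigma$. We make it positive by passing to a sublink and, if necessary, replacing $M$ by $-M$.
\end{proof}

\subsection{From spheres to boxes}\label{SS:zigzag}

A function $F$ on an open subset $V$ of a box is called $C^1$ if for every $q\in V$ there is a linear map $DF(q)$ such that
$$
 F(x')-F(x)=DF(q)(x'-x)+o(\abs{x'-x})\qquad\text{as }x,x'\to q\text{ in }V.
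$$
At every point of $V$, the vectors $w_1,\dots,w_d$ are limits of secant directions, up to length and sign. So $DF$ is unique and continuous. The chain rule holds as usual.

\begin{lemma}\label{L:zigzag}
Let $(U,V)$ be a link.
\begin{enumerate}
\item\label{IT:Z1} Let $F:V\to\RRR$ be continuous. Suppose that $F=\Phi_p$ on $N(p)$ for every $p\in U$, where $\Phi_p$ is a $C^1$ function on $\RRR^d\setminus\{p\}$ and $D\Phi_p(x)$ is jointly continuous in $(p,x)$. Then $F$ is $C^1$.
\item\label{IT:Z2} Let $H$ be a closed subset of $V$ which contains every set $N(p)$ that it meets. Then $H$ is open in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $q\in V$. Below, the vectors $w_k$ are taken at $q$, and $o(1)$ tends to zero as all points of $V$ involved tend to $q$. By Lemma~\ref{L:N}\eqref{IT:N2} there are $p^1,p^2\in N(q)$ for which the numbers
$$
 \gamma^j=\frac{(q-p^j)\cdot w_d}{(q-p^j)\cdot w_1}
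$$
are different. Let $P^j$ be the strand through $p^j$. In the situation of \eqref{IT:Z1}, put $\beta^j=D\Phi_{p^j}(q)(w_d-\gamma^jw_1)$.

Let $Q,Q'$ be distinct strands near $q$ with the same coordinates $s_2,\dots,s_{d-1}$. Let $x\in Q$, and let $h$ be the signed vertical distance from $x$ to $Q'$. A \emph{step of type $j$} takes $x$ to $Q'[P^j[x]]$. Both points lie in $N(P^j[x])$, so their difference is $h(w_d-\gamma^jw_1+o(1))$, and $F$ changes by $h(\beta^j+o(1))$.

Now go from $Q$ to $Q'$ by a step of type $1$ and return by a step of type $2$. The vertical distance for the second step is $-h(1+o(1))$, because the slopes of $Q$ and $Q'$ differ by $o(1)$. So this double step changes
$$
 s_1\ \text{ by }\ h(\gamma^2-\gamma^1+o(1))
 \qquad\text{and}\qquad
 F\ \text{ by }\ h(\beta^1-\beta^2+o(1)).
$$
Exchanging the types reverses the direction of motion.

Given $x,x''\in Q$ near $q$, repeat double steps from $x$ toward $x''$ until $x''$ is less than one double step away. Then let $Q'$ tend to $Q$, which is possible since $C$ has no isolated points. The end points converge to $x''$. Summing the increments and using the continuity of $F$, we get
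\begin{equation}\label{EQ:zigzag}
 F(x'')-F(x)=\bigl(s_1(x'')-s_1(x)\bigr)(\beta+o(1)),\qquad
 \beta=\frac{\beta^1-\beta^2}{\gamma^2-\gamma^1}.
\end{equation}

For arbitrary $x,x'\in V$ near $q$, let $Q$ be the strand through $x$ and put $x''=Q[P^1[x']]$. Then $\abs{x''-x}=O(\abs{x'-x})$, and both $x'$ and $x''$ lie in $N(P^1[x'])$. Hence
$$
 F(x')-F(x'')=D\Phi_{p^1}(q)(x'-x'')+o(\abs{x'-x}),
$$
and $x'-x''$ is orthogonal to $q-p^1$ up to $o(\abs{x'-x})$. Together with \eqref{EQ:zigzag}, this proves \eqref{IT:Z1}. The derivative $DF(q)$ is the linear form which takes $w_1$ to $\beta$ and agrees with $D\Phi_{p^1}(q)$ on $(q-p^1)^\perp$.

For \eqref{IT:Z2}, let $q\in H$. Steps do not leave $H$, and $H$ is closed, so $H$ contains an arc around $q$ of the strand $Q$ through $q$. Every $x'\in V$ near $q$ lies in $N(P^1[x'])$, and this set contains the point $Q[P^1[x']]$ of the arc. So $x'\in H$.
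\end{proof}

\subsection{Local rigidity}\label{SS:local}

\begin{proposition}\label{P:isom}
For every link $(U,V)$ there are an isometry $A$ and a nonempty open subset of $V$ on which $\Gamma(x)=\{A(x)\}$.
\end{proposition}
\begin{proof}
Pass to a sublink from Proposition~\ref{P:proj}. On $N(p)$, the map $\varphi$ agrees with
$$
 \Phi_p(x)=\varphi(p)+M_p(x-p)/\abs{M_p(x-p)}.
$$
By Lemma~\ref{L:zigzag}\eqref{IT:Z1}, $\varphi$ is $C^1$ on $V$, and by symmetry on $U$. Put $L_x=D\varphi(x)$. By Lemma~\ref{L:N}\eqref{IT:N1} and continuity, $L_q$ agrees with $D\Phi_p(q)$ on $e^\perp$ for every $(p,q)\in\Sigma$. In particular $L_q\ne0$, and likewise $L_p\ne0$.

\emph{Step 1: first order relations.} Let $(p,q)\in\Sigma$, let $Q$ be the strand through $q$, and put $t=w_1(q)$. The derivative of $x\mapsto Q[x]$ at $p$ is $w\mapsto t\,(e\cdot w)/(e\cdot t)$. Differentiating the identity $\abs{\varphi(Q[x])-\varphi(x)}^2=1$ on $U$ gives $L_p^{\mathsf T}\bar e=ce$, where $c=(\bar e\cdot L_qt)/(e\cdot t)$. By symmetry $L_q^{\mathsf T}\bar e$ is also a multiple of $e$, and pairing it with $t$ shows that the factor is the same. Thus
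\begin{equation}\label{EQ:normal}
 L_p^{\mathsf T}\bar e=L_q^{\mathsf T}\bar e=c\,e .
\end{equation}
By \eqref{EQ:weak}, $c\ge0$. For fixed $p$ the vectors $\bar e$ span $\RRR^d$ and $L_p\ne0$, so $c\ne0$ on a nonempty open subset of $N(p)$. By Lemma~\ref{L:N}\eqref{IT:N2}, $L_p$ is invertible. Hence $c>0$ everywhere on $\Sigma$ and, writing $L_p^{-\mathsf T}$ for the inverse transpose,
$$
 \bar e=c\,L_p^{-\mathsf T}e,\qquad c=\abs{L_p^{-\mathsf T}e}^{-1}.
$$
Differentiate this with respect to $q$ along $N(p)$. For $w\perp e$ we find that $L_qw-cL_p^{-\mathsf T}w$ is a multiple of $L_p^{-\mathsf T}e$. So
\begin{equation}\label{EQ:tangential}
 L_qw\cdot L_pw'=c\;w\cdot w'\qquad\text{for all }w,w'\perp e.
\end{equation}
By \eqref{EQ:normal}, both $L_p$ and $L_q$ map $e^\perp$ to $\bar e^\perp$, and $\bar e\cdot L_pe=\bar e\cdot L_qe=c$. Combined with \eqref{EQ:tangential}, this gives
\begin{equation}\label{EQ:det}
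 \abs{\det L_p}\,\abs{\det L_q}=c^{d+1}.
\end{equation}

\emph{Step 2: the derivative is conformal.} Put $\rho(x)=\abs{\det L_x}^{-2/(d+1)}$. For $p\in U$ define the quadratic form $K_p(z)=\abs{L_p^{-\mathsf T}z}^2/\rho(p)$. Then \eqref{EQ:det} reads
\begin{equation}\label{EQ:rho}
 \rho(q)=K_p(q-p)\qquad\text{for every }(p,q)\in\Sigma.
\end{equation}
By Lemma~\ref{L:zigzag}\eqref{IT:Z1}, $\rho$ is $C^1$ on $V$.

Given $p\in U$, Lemma~\ref{L:N}\eqref{IT:N2} provides finitely many strands $Q_j$, with $Q_j[p]\in V$, such that evaluation at the vectors $Q_j[p]-p$ is a linear isomorphism on the space of quadratic forms. For $x\in U$ near $p$, the form $K_x$ is then the unique solution of the linear system $K_x(Q_j[x]-x)=\rho(Q_j[x])$, whose data are $C^1$ in $x$. So $K$ is $C^1$ on $U$.

Now let $p$ be two-sided and $q\in N(p)$. By \eqref{EQ:rho}, the function $x\mapsto K_x(q-x)$ is constant on $N(q)$. Lemma~\ref{L:N}\eqref{IT:N1} gives
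\begin{equation}\label{EQ:parity}
 \bigl(DK(p)w\bigr)(e)=2K_p(e,w)\qquad\text{for every }w\perp e,
\end{equation}
where $K_p(\cdot,\cdot)$ is the associated symmetric bilinear form. Fix $b\in\RRR^d$ and substitute $w=b-(b\cdot e)e$. Both sides become polynomials in $e$. By Lemma~\ref{L:N}\eqref{IT:N2} they agree on the whole unit sphere. The left side is even in $e$ and the right side is odd, so both vanish. Thus $K_p(e,w)=0$ for all orthogonal $e,w$, which means that $K_p$ is a multiple of the Euclidean form.

It follows that $L_p$ is a positive multiple of an orthogonal matrix. By continuity and symmetry, this is true at all points of $U\cup V$.

\emph{Step 3: conclusion.} By \eqref{EQ:normal}, the multiple equals $c$ both for $L_p$ and for $L_q$. So \eqref{EQ:det} becomes $c^{2d}=c^{d+1}$, and since $d\ge2$ we get $c=1$. Now $L_p$ and $L_q$ are orthogonal, $L_pe=L_qe=\bar e$ by \eqref{EQ:normal}, and $L_p=L_q$ on $e^\perp$ by \eqref{EQ:tangential}. Therefore the isometries
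$$
 A_x(z)=\varphi(x)+L_x(z-x)
$$
satisfy $A_p=A_q$ for all $(p,q)\in\Sigma$. By Lemma~\ref{L:zigzag}\eqref{IT:Z2}, each level set of $q\mapsto A_q$ is open in $V$. On such a set, $\varphi$ is the restriction of one isometry.
\end{proof}

We call $x\in\RRR^d$ \emph{rigid} if there is an isometry $A$ such that $\Gamma(z)\subseteq\{A(z)\}$ for all $z$ in a neighborhood of $x$ in $\RRR^d$.

\begin{lemma}\label{L:propagation}
Suppose that $\Gamma(z)=\{A(z)\}$ on a box, where $A$ is an isometry, and that $S(x)$ cuts a leaf of this box. Then $x$ is rigid, with the same isometry $A$. In particular, $x$ is rigid whenever $S(x)$ has a rigid crossing point.
\end{lemma}
\begin{proof}
Let $u\in\Gamma(x)$. At each crossing point $q$ of $S(x)$ in the box, \eqref{EQ:weak} gives $\abs{u-A(q)}=1=\abs{A(x)-A(q)}$. If $u\ne A(x)$, all crossing points lie in a hyperplane, contrary to Lemma~\ref{L:crossing}. The same argument applies to all points near $x$, because cutting is an open condition. For the last assertion, use a small box around the rigid crossing point.
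\end{proof}

\begin{proposition}\label{P:rigid}
Every point of a link is rigid.
\end{proposition}
\begin{proof}
If $(p,q)\in\Sigma$, then each of $p,q$ is a crossing point of the unit sphere around the other. By Lemma~\ref{L:propagation}, $p$ is rigid if and only if $q$ is. So the non-rigid points of $V$ form a closed set $H$ to which Lemma~\ref{L:zigzag}\eqref{IT:Z2} applies, and $H$ is open. If $H$ were nonempty, it would be one side of a sublink. Proposition~\ref{P:isom} and Lemma~\ref{L:propagation} would then give a rigid point on the other side of that sublink, hence also one in $H$. So $H=\emptyset$.
\end{proof}

\subsection{Strange attractors are laminated}\label{SS:attractors}

We use the following standard facts; see \cite[Chapter~6]{KH} and \cite{Ro}. If a hyperbolic fixed point $z$ of a $C^1$ diffeomorphism $f$ has a transverse homoclinic point, then some iterate $f^k$ has a hyperbolic set $\Lambda\ni z$ on which it is conjugate to the full two-sided shift on two symbols, with $z$ coded by the zero sequence. The local stable and unstable manifolds of points of $\Lambda$ depend continuously on the point in the $C^1$ topology. The same holds for a return map to a cross-section of a flow with a transverse homoclinic orbit.

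\begin{proposition}\label{P:laminated}
Each of the sets $X$ in Theorem~\ref{T:main} is a laminated continuum.
\end{proposition}
\begin{proof}
\emph{Case \eqref{IT:map}.} Let $z$ be the fixed point and $W$ its unstable manifold. The set $X=\overline W$ is a non-degenerate continuum. For large $m$, let $C$ be the Cantor set of points of $\Lambda$ whose codes vanish at all places $n\ge-m$. These points lie in the local stable manifold of $z$, close to $z$. Their local unstable manifolds are pairwise disjoint, and they contain graphs over a small cube $D$ centered at $z$ in the tangent space of $W$. The graphs form a box. Points whose codes have only finitely many non-zero symbols are dense in $C$, and their graphs lie in $W$. So the box lies in $X$.

Let a sphere $S$ cut $X$. Then it cuts $W$, and so it cuts the image under some $f^{kn}$ of the leaf through $z$. Define
$$
 G:E\times C\to X,\qquad G(s,a)=f^{kn}(s,g_a(s)),\qquad\text{where }E=D.
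$$
The manifold $E$ is connected, and near each point $G$ parametrizes a box. For an open, hence uncountable, set of $a\in C$ the sphere cuts $G(E\times\{a\})$. Cover $E\times C$ by countably many of these local parametrizations. Since $\mathcal H^{d-1}(S)<\infty$, only countably many of the maps $G(\cdot,a)$ send a nonempty open subset of $E$ into $S$. Choose $a$ which is cut and not of this kind. The closures of the preimages in $E$ of the inside and the outside of $S$ are nonempty and cover $E$, so they intersect. Near a common point, $S$ cuts a leaf of a box contained in $X$.

\emph{Case \eqref{IT:flow}.} Construct the graphs $g_a$ in a cross-section; they now have dimension $d-2$. Put $E=\RRR\times D$ and $G((t,s),a)=f^t(s,g_a(s))$, where $f^t$ is the flow. By the flow box theorem, $G$ locally parametrizes a box in $X$. The unstable manifold is $G(E\times\{z\})$. The rest of the argument is unchanged.

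\emph{Case \eqref{IT:plane}.} We reduce it to Case \eqref{IT:map} by a classical area argument, as in \cite{BC}. By the variational principle and Ruelle's inequality, $X$ carries a non-atomic ergodic measure with non-zero Lyapunov exponents. By Katok's theorem \cite{Ka}, its support lies in the closure of the set of hyperbolic periodic points with transverse homoclinic points. Such a point $z$, if close enough to the attractor $X$, belongs to $X$ together with its unstable manifold $W$. Let $F=f^k$ fix $z$ and have a horseshoe $\Lambda\subseteq\overline W$ as above.

Some point of $\Lambda$ is accumulated from both sides by local unstable manifolds contained in $W$, and from both sides by local stable manifolds contained in $W^s(z)$. Hence there is a Jordan domain $\Omega$ which meets $X$ and is bounded by arcs of $W$ and $W^s(z)$. The curves $F^n(\partial\Omega)$ converge into $\overline W$, so they stay in a fixed closed disc, and so do the domains $F^n(\Omega)$. On that disc $\abs{\det DF}$ is bounded by a constant less than $1$. Thus the area of $F^n(\Omega)$ tends to zero, and the distance from $F^n(x)$ to $F^n(\partial\Omega)$ tends to zero for every $x\in\Omega$. By mixing, some $x\in\Omega\cap X$ has $\omega$-limit set $X$ under $F$. Therefore $X=\overline W$.
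\end{proof}

\subsection{Proofs of Theorems~\ref{T:main} and \ref{T:lam}}\label{SS:end}

\begin{proof}[Proof of Theorem~\ref{T:lam}]
We may assume that $\eps=1$. Since $\rad X>1$, the sphere $S(x)$ cuts $X$ for every $x\in X$.

Let $p$ lie in a box $B\subseteq X$. The sphere $S(p)$ cuts a leaf of a box $B'\subseteq X$. By Lemma~\ref{L:crossing}, it has a crossing point $q\in B'$ such that $q-p$ is not normal to the leaf through $p$. Then $S(q)$ is transverse to that leaf at $p$, so it meets infinitely many leaves of $B$ transversally near $p$. At most two points of $S(q)$ lie on the normal line to the leaf through $q$. Hence there is $p'\in B\cap S(q)$ such that $q-p'$ is normal to neither of the leaves through $p'$ and $q$. The pair $(p',q)$ belongs to a link. So $q$ is rigid by Proposition~\ref{P:rigid}, and $p$ is rigid by Lemma~\ref{L:propagation}.

Thus all points of all boxes in $X$ are rigid. For any $x\in X$ the sphere $S(x)$ has a crossing point in some box, so $x$ is rigid too.

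Small spheres around points of $X$ cut $X$. Hence every nonempty open subset of $X$ contains a box, and so is not contained in a hyperplane. It follows that the isometry attached to a point of $X$ is unique and locally constant. As $X$ is connected, there is one isometry $A$ with $\Gamma(x)=\{A(x)\}$ for all $x\in X$. Finally, if $S(x_n)$ cuts $X$, then it cuts a leaf of a box in $X$, and Lemma~\ref{L:propagation} gives $y_n=A(x_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:laminated}, Theorem~\ref{T:lam} applies. The sphere with center $x_n$ and radius $\eps$ cuts $X$ as soon as the distance from $x_n$ to $X$ is less than $\min\{\eps,\rad X-\eps\}$. This holds for all large $n$, and for all $n$ if $x_0\in X$.
\end{proof}

\section{Proof of Theorem~\ref{T:example}}\label{S:example}

\begin{proof}
\eqref{IT:ex1} The map $x\mapsto x+(\eps/4\pi)\sin(2\pi x/\eps)$ is an increasing homeomorphism which commutes with the translation by $\eps$. So it preserves the relation $\abs{x-x'}\le\eps$ in both directions. It is not affine on any non-degenerate interval.

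\eqref{IT:ex2} By density there is $k$ such that $X$ lies in the open ball with center $x_k$ and radius $\eps$. Moving this one term slightly does not change the plot. The other terms are still dense in $X$, which is not contained in a hyperplane, so the only isometry fixing them is the identity.

\eqref{IT:ex3} Let $\chi_1,\dots,\chi_m$ be a continuous partition of unity on $X$ whose supports have diameter less than $\eps$. Put $N=d+2m$ and
$$
 w=\Bigl(\theta\sqrt{\chi_j},\ \sqrt{1-\theta^2}\sqrt{\chi_j}\Bigr)_{j=1}^m,
 \qquad
 \varphi(p)=\Bigl(\frac{p}{\sqrt2},\ \frac\eps2\,w(p)\Bigr).
$$
Then $\varphi$ is an embedding and $\abs{w}=1$, so
$$
 \abs{\varphi(p)-\varphi(q)}^2=\frac{\abs{p-q}^2+\eps^2}{2}-\frac{\eps^2}{2}\,w(p)\cdot w(q).
$$
The product $w(p)\cdot w(q)$ is non-negative, and it vanishes when $\abs{p-q}\ge\eps$. Hence $\abs{\varphi(p)-\varphi(q)}-\eps$ and $\abs{p-q}-\eps$ always have the same sign. Finally, $\theta$ is the norm of the vector $(\theta\sqrt{\chi_j})_j$, so it is a Lipschitz function of $\varphi$.
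\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E.~Arias-Castro, \emph{Some theory for ordinal embedding}, Bernoulli 23 (2017), 1663--1693.

\bibitem{AP} A.~Arroyo and E.~R.~Pujals, \emph{Dynamical properties of singular-hyperbolic attractors}, Discrete Contin. Dyn. Syst. 19 (2007), 67--87.

\bibitem{BQ} F.~S.~Beckman and D.~A.~Quarles, \emph{On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. 4 (1953), 810--815.

\bibitem{BC} M.~Benedicks and L.~Carleson, \emph{The dynamics of the H\'enon map}, Ann. of Math. 133 (1991), 73--169.

\bibitem{BV} M.~Benedicks and M.~Viana, \emph{Solution of the basin problem for H\'enon-like attractors}, Invent. Math. 143 (2001), 375--434.

\bibitem{BY} M.~Benedicks and L.-S.~Young, \emph{Sinai--Bowen--Ruelle measures for certain H\'enon maps}, Invent. Math. 112 (1993), 541--576.

\bibitem{Du} R.~M.~Dudley, \emph{Balls in $\RRR^k$ do not cut all subsets of $k+2$ points}, Adv. Math. 31 (1979), 306--308.

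\bibitem{DJ} J.-P.~Dufour and P.~Jean, \emph{Rigidity of webs and families of hypersurfaces}, in: Singularities and Dynamical Systems, North-Holland, 1985, 271--283.

\bibitem{EKR} J.-P.~Eckmann, S.~O.~Kamphorst, and D.~Ruelle, \emph{Recurrence plots of dynamical systems}, Europhys. Lett. 4 (1987), 973--977.

\bibitem{HHA} Y.~Hirata, S.~Horai, and K.~Aihara, \emph{Reproduction of distance matrices and original time series from recurrence plots and their applications}, Eur. Phys. J. Special Topics 164 (2008), 13--22.

\bibitem{HKHA} Y.~Hirata, M.~Komuro, S.~Horai, and K.~Aihara, \emph{Faithfulness of recurrence plots: a mathematical proof}, Internat. J. Bifur. Chaos 25 (2015), 1550168.

\bibitem{Ka} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

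\bibitem{KL} M.~Kleindessner and U.~von Luxburg, \emph{Uniqueness of ordinal embedding}, Proc. 27th Conference on Learning Theory, 2014, 40--67.

\bibitem{Na} I.~Nakai, \emph{Separatrices for non solvable dynamics on $\mathbb C,0$}, Ann. Inst. Fourier 44 (1994), 569--599.

\bibitem{Ro} C.~Robinson, \emph{Dynamical Systems: Stability, Symbolic Dynamics, and Chaos}, 2nd ed., CRC Press, 1999.

\bibitem{RT} G.~Robinson and M.~Thiel, \emph{How much information about a dynamical system do its recurrences contain?}, arXiv:0706.4032; see also \emph{Recurrences determine the dynamics}, Chaos 19 (2009), 023104.

\bibitem{Sp} V.~\v Spitalsk\'y, \emph{Recurrence determinism and Li-Yorke chaos for interval maps}, arXiv:1712.03023.

\bibitem{TRK} M.~Thiel, M.~C.~Romano, and J.~Kurths, \emph{How much information is contained in a recurrence plot?}, Phys. Lett. A 330 (2004), 343--349.

\bibitem{Tu} W.~Tucker, \emph{A rigorous ODE solver and Smale's 14th problem}, Found. Comput. Math. 2 (2002), 53--117.

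\end{thebibliography}

\end{document}
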